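\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\D}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ue}{\mathcal{U}_\eps}
\newcommand{\Lag}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\title{Concentration and correctors for all times in a population structured by age and a phenotypical trait, with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a renewal equation for a population structured by age and a phenotypical trait, in the limit of small mutations. The concentration theorem of Nordmann, Perthame and Taing concerns the model without mutations. We prove it with mutations, for all times, for Lipschitz initial phases and ill-prepared age profiles. The total population and the age profile both converge strongly.

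For semiconvex phases we prove that the corrector converges strongly almost everywhere, also after shocks have formed, and we give its limit in closed form. For $C^2$ phases the concentration points never meet the shocks. This yields the weights of the Dirac masses and, for almost every linear perturbation of the initial phase, the canonical equation on an open set of times of full measure. Finally, an example shows that the uniform bounds on the corrector stated in the literature fail near focal points.
\end{abstract}

\noindent{\bf AMS Class. No:} 35B40, 35F21, 35Q92, 49L25.

\section{Introduction}

Under competition and small mutations, a population is expected to concentrate on a few traits, which move slowly. The Hamilton-Jacobi description of this phenomenon was introduced in \cite{DJMP} and justified for models without age in \cite{PB,LMP}, among others. We are concerned with the age-structured model of Nordmann, Perthame and Taing \cite{NPT}. For $x\geq0$ and $y\in\R^n$, it reads
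\begin{equation}\label{model}
\left\{\begin{aligned}
&\eps\D_t m_\eps+\D_x[A(x,y)m_\eps]+(\rho_\eps(t)+d(x,y))m_\eps=0,\\
&A(0,y)m_\eps(t,0,y)=\int_{\R^n}\int_{\R_+}M(z)\,b(x,y+\eps z)\,m_\eps(t,x,y+\eps z)\,dx\,dz,\\
&\rho_\eps(t)=\int_{\R^n}\int_{\R_+}m_\eps\,dx\,dy,\qquad m_\eps(0,x,y)=m^0_\eps(x,y).
\end{aligned}\right.
\end{equation}
Here $m_\eps$ is the density of individuals of age $x$ and trait $y$, and $A$ is the speed of aging. The birth and death rates are $b$ and $d$, the mutation kernel is $M$, and the total population $\rho_\eps$ accounts for competition.

The limit $\eps\to0$ is described by the eigenproblem, with a parameter $\eta>0$,
\begin{equation}\label{eigen}
\D_x[AQ]+dQ=\Lambda(y,\eta)Q,\qquad A(0,y)Q(0,y,\eta)=\eta,\qquad \int_{\R_+}bQ\,dx=1,
\end{equation}
and by the Hamilton-Jacobi equation
\begin{equation}\label{HJ}
\D_tU=H(y,\nabla_yU),\quad U(0,\cdot)=u^0,\qquad H(y,p):=-\Lambda(y,\eta(p)),\quad \eta(p):=\int_{\R^n}M(z)e^{p\cdot z}dz.
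\end{equation}

For $M=\delta_0$, Theorem 3.1 of \cite{NPT} gives a factorization $m_\eps=p_\eps e^{u_\eps/\eps}$ in which $u_\eps$ converges locally uniformly and $p_\eps$ converges to a multiple of $Q$. It also gives weak convergence of $\rho_\eps$ and, under concavity assumptions, a canonical equation. With mutations, that paper constructs $U$ and leaves the convergence of $p_\eps$ open.

The closest later work is by Nordmann and Perthame \cite{NP}, which we quote in its arXiv version. They assume that the fertile ages are crossed in bounded time, which excludes the coefficients of \cite{NPT}, and they take semiconvex, well-prepared data. Their Theorem 1.2 states that the corrector is uniformly bounded from above and below, and that a subsequence converges weakly-$\star$ to $\gamma Q$, where $\gamma$ formally solves a transport equation. They deduce weak convergence of $\rho_\eps$ and a canonical equation for small times. For a parabolic model without age, expansions beyond the leading order were recently obtained under concavity assumptions in \cite{GMR}.

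The purpose of this paper is to treat the model with mutations for all times, with strong convergence of the whole family. Theorem \ref{thm1} extends the concentration theorem of \cite{NPT} to \eqref{model}, with only Lipschitz regularity. Theorem \ref{thm2} identifies the limit of the corrector at almost every point. Theorem \ref{thm3} gives the weights of the Dirac masses and the canonical equation without concavity. The corrector defined in \cite{NPT,NP} converges as well (Proposition \ref{prophat}). However, it need not be uniformly bounded from above or from below (Proposition \ref{counter}), so the bounds in \cite[Theorem 1.2]{NP} do not hold in the generality stated there.

We work on the renewal equation satisfied by the flux of newborns. The age profile is obtained from a ratio limit theorem. Its proof combines Bernstein's method with entropy production, a classical tool for harmonic functions of random walks \cite{KV}. The amplitude is obtained from barriers with quadratic phases, which are real analogues of Gaussian beams \cite{Ra}. The idea that WKB expansions hold where the optimal trajectory is unique and free of conjugate points is due to Fleming and Souganidis \cite{FSou} for diffusions; see Fleming and Soner \cite{FSon} for Markov jump processes.

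The assumptions are gathered in Section \ref{secass}. Concentration is proved in Section \ref{secconc}, and the corrector is studied in Section \ref{seccorr}. Section \ref{secpoints} deals with the concentration points. The a priori estimates are proved in the Appendix.

\section{Assumptions}\label{secass}

\noindent\textit{Conditions on the coefficients.}
The kernel $M$ is a probability density with $\eta(p)<\infty$ for all $p$, and we set $\eta_*:=\inf_p\eta(p)\leq 1$. The functions $A>0$ and $b,d\geq0$ are continuous. The time needed to reach age $x$ is $a=a(x,y):=\int_0^x dx'/A(x',y)$. We assume that $a(\infty,y)\in(0,\infty]$ is continuous in $y$, as is the case when $A$ is bounded. We define
\[
\ell(a,y):=\exp\Big(-\int_0^x\frac{d(x',y)}{A(x',y)}dx'\Big),\qquad k(a,y):=b(x,y)\ell(a,y),\qquad F(y,\lambda):=\int_0^\infty k(a,y)e^{\lambda a}da,
\]
with $k=\ell=0$ for $a\geq a(\infty,y)$. We assume that, for some $\lambda_0<\lambda_*$ and $\underline r>0$, and for all $a,y,y'$,
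\begin{gather}
k(a,y)+\ell(a,y)\leq Ce^{-\lambda_*a},\qquad \int_0^\infty|k(a,y)-k(a,y')|e^{\lambda_*a}da\leq C|y-y'|,\label{A1}\\
\eta_*F(y,\lambda_0)\geq1,\qquad F(y,-\underline r)\geq1.\label{A2}
\end{gather}
The first inequality in \eqref{A2} ensures that the eigenelements exist. The second one says that every trait is viable.

\medskip\noindent\textit{Conditions on the initial data.}
We write $m^0_\eps=p^0_\eps e^{u^0_\eps(y)/\eps}$ and $A(x,y)p^0_\eps(x,y)=\ell(a,y)g_\eps(a,y)$. We assume that, for some $k_0,c_0>0$ and some positive continuous function $\underline g$,
\begin{gather}
u^0_\eps\text{ is $k_0$-Lipschitz},\quad u^0_\eps\leq C-c_0|y|,\quad u^0_\eps\to u^0\text{ locally uniformly},\quad\max u^0=0,\label{A3}\\
\underline g(a)\leq g_\eps(a,y)\leq Ce^{\lambda_0a}.\label{A4}
\end{gather}

\begin{rmk}
In \cite{NPT} one has $0<A_0\leq A\leq A_\infty$, $0<\underline r\leq b-d\leq\overline r$, $d\to\infty$ as $x\to\infty$, and $M>0$. Suppose that this setting is uniform in $y$: the functions $A,b,d$ are Lipschitz, $d(0,\cdot)$ is bounded, and $d\to\infty$ uniformly. Then $k$, $\ell$ and $\nabla_yk$ decay faster than any exponential, and \eqref{A1}--\eqref{A2} hold with $\lambda_0$ large. Profiles $p^0_\eps$ comparable to $Q(x,y,1)$ satisfy \eqref{A4}. Uniformity in $y$ and the confinement in \eqref{A3} are our only additions to that setting. Bounded fertility windows, as in \cite{NP}, are also allowed, for instance with $\lambda_*=0$.
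\end{rmk}

\noindent\textit{Assumptions $(\mathcal H)$.}
These are used only in Sections \ref{seccorr} and \ref{secpoints}. The function $F$ is $C^2$ on $\R^n\times(-\infty,\lambda_*)$. There is a function $g$ such that $g_\eps(\cdot,y_\eps)\to g(\cdot,y)$ in $L^1_{loc}$ whenever $y_\eps\to y$, and we set $p^0:=\ell g/A$. Finally, one of the following holds:
\begin{itemize}
\item[$(\mathcal H_a)$] $u^0$ is locally semiconvex, and $u^0_\eps-u^0$ is constant in $y$;
\item[$(\mathcal H_b)$] $u^0_\eps\in C^2$ and $u^0_\eps\to u^0$ in $C^2_{loc}$.
\end{itemize}

\noindent\textit{Some notations.}
We write $X=(t,y)$, $\nabla=(\D_t,\nabla_y)$, $P=(q,p)$, $w=(-a,z)$ and $dw=da\,dz$, with $a\geq0$. We set
\[
G(y,P):=\int M(z)k(a,y)e^{P\cdot w}dw=\eta(p)F(y,-q).
\]
Positive constants $c,C$ do not depend on $\eps$, and $f\asymp g$ means $cg\leq f\leq Cg$. We fix $\lambda_1\in(\lambda_0,\lambda_*)$ and put $\sigma:=(\lambda_*-\lambda_1)/4$.

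\section{Concentration with mutations}\label{secconc}

Let $U$ be the viscosity solution of \eqref{HJ}. We set $V(t):=\max_yU(t,y)$, and we denote by $\mathcal S(t)$ the set where this maximum is reached. We take as phase the logarithm of the flux of newborns:
\[
u_\eps(t,y):=\eps\ln\big[A(0,y)m_\eps(t,0,y)\big],\qquad m_\eps=p_\eps e^{u_\eps/\eps}.
\]
We also write $\bar m_\eps:=\int m_\eps dx$ and $\bar Q(x,y):=Q(x,y,1)/\|Q(\cdot,y,1)\|_{L^1}$.

\begin{thm}\label{thm1}
Assume \eqref{A1}--\eqref{A4}. The following assertions hold as $\eps\to0$.
\begin{enumerate}[label=(\roman*)]
\item $\rho_\eps$ converges to $\rho:=V'\geq\underline r$ in $L^1_{loc}([0,\infty))$, and at every $t>0$ where $V$ is differentiable. At such a time, $\rho(t)=-\Lambda(y,1)$ for all $y\in\mathcal S(t)$.
\item Let $U$ be differentiable at $X_0=(t_0,y_0)$, with $t_0>0$, and let $\eta=\eta(\nabla_yU(X_0))$. If $(t_\eps,y_\eps)\to X_0$, then $p_\eps(t_\eps,\cdot,y_\eps)\to Q(\cdot,y_0,\eta)/\eta$ in $L^1(\R_+)$ and locally uniformly.
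\item $u_\eps$ converges locally uniformly to $u=U-V$. Thus $\D_tu=H(y,\nabla_yu)-\rho(t)$ and $\max_yu(t,y)=0$.
\item For $t$ as in (i), the mass of $\bar m_\eps(t,\cdot)$ outside any neighborhood of $\mathcal S(t)$ tends to $0$, and
\[
\|m_\eps(t,x,y)-\bar m_\eps(t,y)\bar Q(x,y)\|_{L^1(\R_+\times\R^n)}\to0.
\]
\end{enumerate}
\end{thm}

\subsection{The eigenproblem}

By \eqref{A1}--\eqref{A2}, there are $0<a_0<R_0$ such that
\begin{equation}\label{nondeg}
\int_{a_0}^{R_0}k(a,y)\,da\geq c\qquad\text{for all }y.
\end{equation}
Hence $\D_\lambda F$ is bounded from below when $\lambda<\lambda_*$ stays bounded. Also $F\to0$ as $\lambda\to-\infty$, uniformly in $y$. So, for $\eta$ in a neighborhood of $[\eta_*,\infty)$, the relation $\eta F(y,\Lambda)=1$ defines $\Lambda(y,\eta)$, and $\Lambda\leq\lambda_0$ for $\eta\geq\eta_*$. As in \cite{NPT}, the eigenfunction and the dual eigenfunction, normalized by $\int Q\Phi\,dx=1$, are
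\begin{equation}\label{QPhi}
Q=\frac{\eta}{A}\,\ell(a,y)e^{\Lambda a},\qquad \Phi=\frac{1}{\eta\,\D_\lambda F(y,\Lambda)\,\ell(a,y)}\int_0^\infty k(a+s,y)e^{\Lambda s}ds.
\end{equation}
Both $Q$ and $\int Q\,dx=\eta\int\ell e^{\Lambda a}da$ are continuous. Therefore $(y,\eta)\mapsto Q(\cdot,y,\eta)$ is continuous into $L^1(\R_+)$.

The Hamiltonian satisfies $H\geq-\lambda_0$, and it is bounded and Lipschitz on each set $\R^n\times\{|p|\leq R\}$. The function $G$ is decreasing in $q$ and equals $1$ at $q=H(y,p)$. For $P=(H(y,p),p)$, the measure $\nu:=M(z)k(a,y)e^{P\cdot w}dw$ is thus a probability. Differentiating the identity $G=1$ twice in $p$, we find
\begin{equation}\label{Hpp}
H_p=\frac1\Theta\int z\,d\nu,\qquad H_{pp}=\frac1\Theta\int(z-aH_p)^{\otimes2}d\nu>0,\qquad \Theta:=\int a\,d\nu=-\D_qG=\frac{-1}{\eta\,\D_\eta\Lambda}.
\end{equation}

\subsection{The renewal equation and a priori estimates}

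The function $n_\eps:=m_\eps\exp(\frac1\eps\int_0^t\rho_\eps)$ solves the linear problem obtained by removing $\rho_\eps$ from \eqref{model}. With $N_\eps(t):=\iint n_\eps\,dx\,dy$, we recover $\rho_\eps$ from
\begin{equation}\label{rhoN}
\exp\Big(\frac1\eps\int_0^t\rho_\eps\Big)=1+\frac1\eps\int_0^tN_\eps,\qquad \frac1{\rho_\eps(t)}=\frac1{N_\eps(t)}+\int_0^{t/\eps}\frac{N_\eps(t-\eps s)}{N_\eps(t)}ds.
\end{equation}
Let $B_\eps(t,y):=A(0,y)n_\eps(t,0,y)$ for $t\geq0$, and $B_\eps(-\eps a,y):=g_\eps(a,y)e^{u^0_\eps(y)/\eps}$ for $a>0$. Solutions are understood along the characteristics in age, that is,
\begin{gather}
A(x,y)\,n_\eps(t,x,y)=\ell(a,y)B_\eps(t-\eps a,y),\label{nB}\\
B_\eps(X)=\K B_\eps(X):=\int M(z)k(a,y+\eps z)B_\eps(X+\eps w)\,dw\qquad(t\geq0).\label{renewal}
\end{gather}
We set $W_\eps:=\eps\ln B_\eps$. The following estimates are proved in the Appendix. The condition $\max u^0=0$ plays no role in the study of \eqref{renewal}.

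\begin{prop}\label{harnack}
Equation \eqref{renewal} has a unique solution such that $B_\eps e^{-u^0_\eps/\eps}$ is bounded on bounded intervals of positive times. It is continuous for $t\geq0$. For all $T,R>0$ there are $C,L$ such that $|W_\eps(0,\cdot)-u^0_\eps|\leq L\eps$ and
\begin{align}
&|W_\eps(X)-W_\eps(X')|\leq L(|X-X'|+\eps)&&\text{for }X,X'\in[-\eps R,T]\times\R^n,\label{lip}\\
&B_\eps(X+\eps w)\leq Ce^{\lambda_1a+L|z|}B_\eps(X)&&\text{for }X\in[0,T]\times\R^n\text{ and all }w.\label{dom}
\end{align}
\end{prop}

In particular, the following probability measures have uniform exponential tails:
\begin{equation}\label{tail}
\pi_X(dw):=M(z)k(a,y+\eps z)\frac{B_\eps(X+\eps w)}{B_\eps(X)}dw\leq Ce^{-4\sigma a+L|z|}M(z)\,dw.
\end{equation}

\subsection{Convergence of $W_\eps$}\label{secW}

By \eqref{lip}, a subsequence of $W_\eps$ converges locally uniformly to a function $U$. This function is Lipschitz on each strip $[0,T]\times\R^n$, and $U(0,\cdot)=u^0$.

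Let $U-\varphi$ have a strict local maximum at $X_0$, with $t_0>0$, and let $X_\eps\to X_0$ be local maxima of $W_\eps-\varphi$. For bounded $w$ we have $B_\eps(X_\eps+\eps w)/B_\eps(X_\eps)\leq e^{\nabla\varphi(X_0)\cdot w+o(1)}$. Since $\pi_{X_\eps}$ has mass $1$, \eqref{tail} and \eqref{A1} give $1\leq G(y_0,\nabla\varphi(X_0))$, that is, $\D_t\varphi\leq H(y_0,\nabla_y\varphi)$. At a local minimum we get the reverse inequality in the same way.

Thus $U$ is a viscosity solution of \eqref{HJ}. Lipschitz viscosity solutions are unique, because $H$ is Lipschitz for bounded $p$ (see \cite{Ba}). Hence the whole family $W_\eps$ converges to $U$.

\subsection{Convergence of $p_\eps$}

The next result is the main step. It requires only a one-sided condition on $U$.

\begin{prop}\label{ratio}
Let $t_0>0$, and suppose that $U(X)\leq U(X_0)+P\cdot(X-X_0)+o(|X-X_0|)$ as $X\to X_0$. Then $q=H(y_0,p)$. Moreover, for all $X_\eps\to X_0$ and all bounded families $\omega_\eps\in\R^{1+n}$,
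\[
\frac{B_\eps(X_\eps+\eps\omega_\eps)}{B_\eps(X_\eps)}\,e^{-P\cdot\omega_\eps}\to1.
\]
\end{prop}

\begin{proof}
We have $q\leq H(y_0,p)$ because $U$ is a subsolution. For the reverse inequality we argue as in \cite{BJ}. By Jensen's inequality, the mollifications $U^\delta$ satisfy $\D_tU^\delta\geq H(y,\nabla_yU^\delta)-C\delta$. Since $P$ is a limit of vectors $\nabla U^\delta(X_\delta)$ with $X_\delta\to X_0$, we get $q\geq H(y_0,p)$.

Let $\nu$ be the probability associated with $(y_0,P)$. Choose a bounded set $E$ of positive Lebesgue measure on which the density of $\nu$ is bounded from below. We define
\[
v(X):=B_\eps(X)e^{-[U(X_0)+P\cdot(X-X_0)]/\eps},\qquad r(X):=\int_E\Big|\frac{v(X+\eps\omega)}{v(X)}-1\Big|d\omega .
\]
By \eqref{lip}, $r\leq C_0$ near $X_0$.

\medskip\noindent\textit{First step: $r$ is almost subharmonic.}
For $\omega\in E$, put $D_\omega(X):=e^{-P\cdot\omega}B_\eps(X+\eps\omega)-B_\eps(X)$. We write \eqref{renewal} at $X$ and at $X+\eps\omega$. The two kernels differ by a shift of order $\eps$ in the trait. So \eqref{A1} and \eqref{dom} give $|D_\omega|\leq\K|D_\omega|+C\eps B_\eps$ near $X_0$. We integrate over $E$, divide by $B_\eps$, and use \eqref{dom} to discard large $w$. For fixed $\delta>0$ and $\eps$ small, we obtain
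\begin{equation}\label{subh}
r(X)\leq\int_{|w|\leq\delta/\eps}r(X+\eps w)\,\pi_X(dw)+C\eps .
\end{equation}

\noindent\textit{Second step: entropy estimate at a maximum point.}
Let $K\geq2$. Choose $\delta\leq1/K$ so small that $U(X)-U(X_0)-P\cdot(X-X_0)\leq\delta/K^2$ on the ball $|X-X_0|\leq2\delta$. On this ball, consider
\[
\Psi(X):=r(X)+\frac{K\eps}{\delta}\ln v(X)-(C_0+1)\frac{|X-X_0|^2}{\delta^2}.
\]
Since $W_\eps\to U$, the middle term is at most $1/K+o(1)$, and $\Psi(X_\eps)=r(X_\eps)+o(1)$. Hence, for $\eps$ small, a maximum point $\bar X=(\bar t,\bar y)$ of $\Psi$ satisfies
\begin{equation}\label{rmax}
|\bar X-X_0|\leq\delta,\qquad r(X_\eps)\leq r(\bar X)+1/K+o(1).
\end{equation}
Let $\phi(w):=\ln[v(\bar X+\eps w)/v(\bar X)]$. We integrate the inequality $\Psi(\bar X+\eps w)\leq\Psi(\bar X)$ against $\pi_{\bar X}$ over $|w|\leq\delta/\eps$. By \eqref{subh} and \eqref{tail},
\[
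\frac{K\eps}{\delta}\int_{|w|\leq\delta/\eps}\phi\,d\pi_{\bar X}\leq C\eps+\frac{C\eps}{\delta},
\]
with $C$ independent of $K$ and $\delta$.

Now $\pi_{\bar X}=e^\phi\bar\nu$, where $\bar\nu:=M(z)k(a,\bar y+\eps z)e^{P\cdot w}dw$. By \eqref{A1}, the total variation of $\bar\nu-\nu$ is at most $C(\delta+\eps)$. Therefore, for $\eps$ small,
\[
\int_{|w|\leq\delta/\eps}(\phi e^\phi-e^\phi+1)\,d\bar\nu\leq \frac CK .
\]
The integrand is nonnegative. On $E$ the function $\phi$ is bounded, so the integrand is bounded and at least $c(e^\phi-1)^2$. Replacing $\bar\nu$ by $\nu$ on $E$, we get $r(\bar X)\leq C/\sqrt K$. Since $K$ is arbitrary, \eqref{rmax} shows that $r(X_\eps)\to0$ for every family $X_\eps\to X_0$.

\medskip\noindent\textit{Third step: arbitrary shifts.}
There is $r_0>0$ such that $|E\cap(E+\omega)|\geq|E|/2$ for $|\omega|\leq r_0$. Suppose that $|\omega_\eps|\leq r_0$. Both $r(X_\eps)$ and $r(X_\eps+\eps\omega_\eps)$ tend to $0$. We can therefore choose $w_\eps\in E\cap(E+\omega_\eps)$ such that
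\[
\frac{v(X_\eps+\eps w_\eps)}{v(X_\eps)}\to1\qquad\text{and}\qquad\frac{v(X_\eps+\eps w_\eps)}{v(X_\eps+\eps\omega_\eps)}\to1.
\]
This proves the claim for small shifts. A bounded shift is the sum of a fixed number of small ones.
\end{proof}

By \eqref{nB}, we have $Ap_\eps=\ell(a,y)B_\eps(t-\eps a,y)/B_\eps(t,y)$. Proposition \ref{ratio}, the bound \eqref{dom} and formula \eqref{QPhi} now give assertion (ii) of Theorem \ref{thm1}. They give it at every point where Proposition \ref{ratio} applies, with $\eta=\eta(p)$.

\subsection{Convergence of $\rho_\eps$}

Let $\bar B_\eps(t):=\int B_\eps(t,y)dy$ and $t\in[0,T]$. We have $W_\eps\leq C-c_0|y|$ and $W_\eps\to U$. Hence $\eps\ln\bar B_\eps(t)\to V(t)$, and the probability $B_\eps(t,y)dy/\bar B_\eps(t)$ concentrates on the compact set $\mathcal S(t)$. Its mass outside a large ball is small uniformly in $t\in[0,T]$. On that ball $\int_0^1\ell\,da$ is bounded from below. So \eqref{nB}, \eqref{lip} and \eqref{dom} give $N_\eps\asymp\bar B_\eps$.

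Let $r_1:=\max(\underline r,-\lambda_0)$, so that $F(y,-r_1)\geq1$. We set
\[
\psi(a,y):=\int_0^\infty k(a+s,y)e^{-r_1s}ds,\qquad I(t):=\iint\psi(a,y)B_\eps(t-\eps a,y)\,da\,dy.
\]
By \eqref{nondeg} and Proposition \ref{harnack}, $I\asymp\bar B_\eps$. We have $\D_a\psi=r_1\psi-k$, and integrating \eqref{renewal} in $y$ gives $\bar B_\eps(t)=\iint k(a,y)B_\eps(t-\eps a,y)\,da\,dy$. Thus
\[
\eps I'=r_1I+\int\big(F(y,-r_1)-1\big)B_\eps(t,y)\,dy\geq r_1I .
\]
It follows that
\begin{equation}\label{Ndom}
N_\eps(t-\eps s)\leq Ce^{-r_1s}N_\eps(t)\qquad\text{for }0\leq\eps s\leq t\leq T .
\end{equation}
In particular $V'\geq r_1$, and $N_\eps(t)\to\infty$ for $t>0$. By \eqref{Ndom} and \eqref{lip}, $\frac1\eps\int_0^tN_\eps\asymp N_\eps(t)$ for $t\geq\eps$. Then \eqref{rhoN} gives $\int_0^t\rho_\eps\to V(t)$. This convergence is locally uniform, by monotonicity. As $u_\eps=W_\eps-\int_0^t\rho_\eps$, assertion (iii) follows.

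Let $V$ be differentiable at $t>0$. Since $U\leq V$, Proposition \ref{ratio} applies at every $(t,y)$ with $y\in\mathcal S(t)$, with $P=(V'(t),0)$. Hence $V'(t)=-\Lambda(y,1)$. By compactness, for fixed $s$,
\[
\frac{B_\eps(t-\eps s,y)}{B_\eps(t,y)}\to e^{-V'(t)s}\qquad\text{as }\eps\to0\text{ and }\operatorname{dist}(y,\mathcal S(t))\to0.
\]
We insert this in $N_\eps(t-\eps s)=\iint\ell(a,y)B_\eps(t-\eps(s+a),y)\,da\,dy$, and use \eqref{dom} and the concentration on $\mathcal S(t)$. This gives $N_\eps(t-\eps s)/N_\eps(t)\to e^{-V'(t)s}$. By \eqref{rhoN} and \eqref{Ndom}, $\rho_\eps(t)\to V'(t)$.

We have $\rho_\eps\geq0$, $\rho_\eps\to V'$ almost everywhere, and $\int_0^T\rho_\eps\to\int_0^TV'$. So the convergence holds in $L^1(0,T)$, and (i) is proved. Finally, the norm in (iv) equals
\[
\int\bar m_\eps(t,y)\,\Big\|\frac{p_\eps(t,\cdot,y)}{\|p_\eps(t,\cdot,y)\|_{L^1}}-\bar Q(\cdot,y)\Big\|_{L^1}dy.
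\]
The inner norm is at most $2$, and it is small near $\mathcal S(t)$ by (ii). The proof of Theorem \ref{thm1} is complete.

\section{Convergence of the corrector}\label{seccorr}

From now on we also assume $(\mathcal H)$, so that $H$ is $C^2$. Let $\Ue$ be the viscosity solution of \eqref{HJ} with datum $u^0_\eps$. We study the corrector
\[
\tilde p_\eps:=m_\eps\exp\Big(\frac{\int_0^t\rho_\eps-\Ue}{\eps}\Big)=n_\eps e^{-\Ue/\eps}.
\]
We work on a time interval $[0,T]$, where $U$ and $\Ue$ are $L$-Lipschitz. We add $(|p|-L-1)_+^3$ to $H$. This makes $H$ superlinear, and it changes nothing for the momenta that occur below.

A \emph{characteristic} $(\Gamma,\Pi)$ and its action $\mathcal A$ are defined by
\[
\dot\Gamma=-H_p,\qquad\dot\Pi=H_y,\qquad \mathcal A(t)=u^0(\Gamma(0))+\int_0^t(H-\Pi\cdot H_p)\,ds ,
\]
where $H$ and its derivatives are evaluated at $(\Gamma,\Pi)$. It is \emph{optimal} for $(t,y)$ if $\Gamma(t)=y$ and $\mathcal A(t)=U(t,y)$. We call $(t,y)$, $t>0$, \emph{regular} if the following three conditions hold:
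\begin{itemize}
\item there is a unique optimal characteristic;
\item $u^0$ has a second-order Taylor expansion at $y^0:=\Gamma(0)$;
\item the solution of the following Riccati equation exists on $[0,t]$:
\begin{equation}\label{riccati}
\dot S=\mathcal N(S):=H_{yy}+H_{yp}S+SH_{py}+SH_{pp}S,\qquad S(0)=D^2u^0(y^0).
\end{equation}
\end{itemize}
The set of regular points is denoted by $\mathcal R$. At such a point we set
\[
\eta:=\eta(\Pi(t)),\qquad \eta^0:=\eta(\Pi(0)),\qquad J(t):=\exp\Big(-\int_0^t\tr(H_{py}+H_{pp}S)\,ds\Big).
\]
Thus $J$ is the Jacobian of the characteristic flow issued from $u^0$.

\begin{thm}\label{thm2}
Assume \eqref{A1}--\eqref{A4} and $(\mathcal H)$.
\begin{enumerate}[label=(\roman*)]
\item For every $t>0$, the point $(t,y)$ is regular for almost every $y$. Under $(\mathcal H_b)$, the set $\mathcal R$ is open, $U$ is $C^2$ on $\mathcal R$, and $(t,y)\in\mathcal R$ whenever $t>0$ and $y\in\mathcal S(t)$.
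\item At every regular point, $\tilde p_\eps(t,\cdot,y)\to\gamma(t,y)Q(\cdot,y,\eta)$ in $L^1(\R_+)$ and locally uniformly, where
\begin{equation}\label{gamma}
\gamma(t,y)=\left(\frac{\D_\eta\Lambda(y,\eta)}{\D_\eta\Lambda(y^0,\eta^0)\,J(t)}\right)^{1/2}\int_{\R_+}p^0(x,y^0)\,\Phi(x,y^0,\eta^0)\,dx>0 .
\end{equation}
Under $(\mathcal H_b)$, the convergence is locally uniform in $(t,y)\in\mathcal R$.
\end{enumerate}
\end{thm}

\subsection{Regular points}

Let $\Lag(y,v):=\sup_p\,(-p\cdot v-H(y,p))$. We use the following classical facts on $C^2$ Hamiltonians that are superlinear with $H_{pp}>0$; see \cite[Chapter 6]{CS}.
\begin{itemize}
\item For $0\leq s<t$, $U(t,y)$ is the maximum of $U(s,\zeta(s))-\int_s^t\Lag(\zeta,\dot\zeta)$ over the curves with $\zeta(t)=y$. For $s=0$, the maximizers are the optimal characteristics.
\item $U$ is locally semiconvex for $t>0$. It is differentiable at $(t,y)$ if and only if the optimal characteristic is unique. This is the case as soon as $U(t,\cdot)$ is differentiable at $y$, and then $\Pi(t)=\nabla_yU(t,y)$.
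\item Along an optimal characteristic, $U$ is differentiable at $(s,\Gamma(s))$ for $0<s<t$, and $\Pi(0)$ belongs to the superdifferential of $u^0$ at $\Gamma(0)$.
\end{itemize}
In particular $|\Pi|\leq L$. So optimal characteristics with converging endpoints and converging data have subsequences that converge to optimal characteristics. Since $u^0$ is semiconvex, we also have $\Pi(0)=\nabla u^0(\Gamma(0))$.

Given a characteristic and a smooth symmetric matrix $\Sigma(t)$, we define a $C^2$ phase by
\begin{equation}\label{phase}
\varphi(t,y):=\mathcal A(t)+\Pi(t)\cdot\xi+\tfrac12\Sigma(t)\xi\cdot\xi,\qquad \xi:=y-\Gamma(t).
\end{equation}
Taylor's formula gives
\begin{equation}\label{beam}
\D_t\varphi-H(y,\nabla_y\varphi)=\tfrac12\big(\dot\Sigma-\mathcal N(\Sigma)\big)\xi\cdot\xi+o(|\xi|^2).
\end{equation}
Let $(t_0,y_0)$ be regular. Then $S$ exists slightly beyond $t_0$, and on this larger interval there are smooth matrices $S^\pm$, arbitrarily close to $S$, such that
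\[
\pm(S^\pm-S)>0,\qquad\pm\big(\dot S^\pm-\mathcal N(S^\pm)\big)>0 .
\]
Indeed, it suffices to regularize $S\pm\delta e^{Ct}I$, with $C$ large and $\delta$ small. We denote by $\varphi^\pm$ the phases \eqref{phase} built with $S^\pm$.

\begin{lem}\label{tube}
If $(t_0,y_0)$ is regular, then, uniformly in $t\in[0,t_0]$,
\[
U(t,\Gamma(t)+\xi)=\mathcal A(t)+\Pi(t)\cdot\xi+\tfrac12S(t)\xi\cdot\xi+o(|\xi|^2).
\]
\end{lem}

\begin{proof}
It suffices to prove that $\varphi^-\leq U\leq\varphi^+$ near $\Gamma$, for every choice of $S^\pm$. In a tube $|\xi|\leq r$, \eqref{beam} shows that $\varphi^+$ is a supersolution and $\varphi^-$ is a subsolution. Moreover $\varphi^-\leq u^0\leq\varphi^+$ there at $t=0$.

By compactness and uniqueness, an optimal characteristic $\zeta$ which ends close enough to the graph of $\Gamma$ stays in the tube. Along it, $\frac{d}{ds}\varphi^+(s,\zeta)\geq-\Lag(\zeta,\dot\zeta)=\frac d{ds}U(s,\zeta)$. Hence $U\leq\varphi^+$.

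The curve $\Gamma$ solves $\dot\zeta=-H_p(\zeta,\nabla_y\varphi^-(s,\zeta))$. So the backward solutions of this equation which start close to $\Gamma$ stay in the tube. Along them, $\frac d{ds}\varphi^-(s,\zeta)\leq-\Lag(\zeta,\dot\zeta)$. Hence $\varphi^-\leq U$.
\end{proof}

\begin{lem}\label{touch}
Suppose that $U(t,y+h)\leq U(t,y)+p\cdot h+j|h|^2$ for $|h|\leq1$, with $t>0$ and $|y|\leq j$. Then the optimal characteristic is unique, and, for $0\leq s\leq t$ and $|h|\leq1$,
\begin{equation}\label{upper}
U(s,\Gamma(s)+h)\leq U(s,\Gamma(s))+\Pi(s)\cdot h+C_j|h|^2.
\end{equation}
If $u^0$ has a second-order expansion at $\Gamma(0)$, then $(t,y)$ is regular.
\end{lem}

\begin{proof}
By semiconvexity, $U(t,\cdot)$ is differentiable at $y$. So the optimal characteristic is unique, and $\Pi(t)=p$. Using the translated curve $\Gamma+h$, we have
\[
U(s,\Gamma(s)+h)\leq U(t,y+h)+\int_s^t\Lag(\Gamma+h,\dot\Gamma).
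\]
Expanding in $h$, with $\Lag_y=-H_y=-\dot\Pi$, we get \eqref{upper}.

If $S$ exists on $[0,s]$ with $0<s<t$, then $(s,\Gamma(s))$ is regular. Lemma \ref{tube} and \eqref{upper} then give $S(s)\leq2C_jI$. Completing the square in \eqref{riccati} gives $\dot S\geq H_{yy}-H_{yp}H_{pp}^{-1}H_{py}\geq-CI$. Thus $S$ stays bounded, and it exists on $[0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (i)]
Fix $t>0$. Let $E_j$ be the set of points $y$ that satisfy the hypothesis of Lemma \ref{touch}, and let $E^0_j$ be the set of the corresponding points $\Gamma(0)$. By Alexandrov's theorem, $\bigcup_jE_j$ has full measure.

By \eqref{upper} and semiconvexity, $|u^0(y^0+h)-u^0(y^0)-\nabla u^0(y^0)\cdot h|\leq C|h|^2$ for $y^0\in E^0_j$ and $|h|\leq 1$. Subtracting these inequalities at two points shows that $\nabla u^0$ is Lipschitz on $E_j^0$. Therefore the map $\Gamma(0)\mapsto\Gamma(t)$ is Lipschitz from $E_j^0$ onto $E_j$. The points where $u^0$ has no second-order expansion form a null set, so their image is a null set. By Lemma \ref{touch}, all other points of $E_j$ are regular.

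Assume now $(\mathcal H_b)$. Lemma \ref{touch} applies with $p=0$ at every point of $\mathcal S(t)$, so these points are regular. At a regular point, the $C^1$ map $y^0\mapsto\Gamma(t)$ defined by $\Pi(0)=\nabla u^0(y^0)$ has Jacobian $J>0$. The optimal characteristics of nearby points start near $\Gamma(0)$. By the inverse function theorem, they are unique and depend in a $C^1$ way on their endpoint. The solution of \eqref{riccati} persists by continuity. Thus $\mathcal R$ is open, and $\nabla U=(H,\Pi)$ is $C^1$ on it.
\end{proof}

\subsection{The amplitude}\label{secamp}

We prove Theorem \ref{thm2} (ii). Let $X_0$ be regular and let $X_\eps\to X_0$; under $(\mathcal H_a)$ we take $X_\eps=X_0$. Along the optimal characteristic, let $\Theta(t)$ be given by \eqref{Hpp}, and set
\[
\beta(t):=\beta(0)\left(\frac{\eta(\Pi(t))\,\Theta(0)}{\eta^0\,\Theta(t)\,J(t)}\right)^{1/2},\qquad\beta(0):=\eta^0\int_{\R_+}p^0(x,y^0)\Phi(x,y^0,\eta^0)\,dx .
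\]
By \eqref{Hpp}, $\beta(t_0)=\eta\gamma(X_0)$. Since $\tilde p_\eps=p_\eps B_\eps e^{-\Ue/\eps}$, and in view of Theorem \ref{thm1} (ii), it suffices to prove that
\begin{equation}\label{goal}
B_\eps(X_\eps)\,e^{-\Ue(X_\eps)/\eps}\to\beta(t_0).
\end{equation}
We fix a small $\theta>0$. The other parameters are chosen in this order: $S^\pm$ close to $S$, then $K$ large, then $r$, $\tau$ and $\eps$ small.

\medskip\noindent\textit{First step: the phases.}
Take a characteristic that is optimal for $\Ue$ at $X_\eps$, and prolong it beyond $t_\eps$. It converges to $(\Gamma,\Pi)$. Let $\varphi^\pm_\eps$ be the phases \eqref{phase} built with this characteristic, the datum $u^0_\eps$ and the matrices $S^\pm$. Then $\varphi_\eps^\pm\to\varphi^\pm$ in $C^2_{loc}$, and $\varphi^\pm_\eps(X_\eps)=\Ue(X_\eps)$. By $(\mathcal H_a)$ or $(\mathcal H_b)$,
\begin{equation}\label{init}
\varphi^-_\eps(0,\cdot)\leq u^0_\eps\leq\varphi^+_\eps(0,\cdot)\quad\text{in a fixed neighborhood of }y^0.
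\end{equation}
Consider the tube $D:=\{0\leq t\leq t_0+\tau,\ |y-\Gamma(t)|\leq2r\}$. By \eqref{beam}, Lemma \ref{tube} and continuity, we have
\begin{align}
&\pm\big(\D_t\varphi^\pm_\eps-H(y,\nabla_y\varphi^\pm_\eps)\big)\geq0\quad\text{and}\quad\D_t\varphi^\pm_\eps\geq-\lambda_1&&\text{in }D,\label{supersol}\\
&\pm(\varphi^\pm_\eps-U)\geq c_r>0&&\text{in }D\cap\{|y-\Gamma(t)|\geq r\}.\label{lateral}
\end{align}

\noindent\textit{Second step: the barriers.}
Write $s=t/\eps$. Let $\K'$ be the operator $\K$ with the integral restricted to $|w|\leq\eps^{-1/4}$ and $a\leq s/2$. By \eqref{tail},
\begin{equation}\label{trunc}
\big(1-C(\eps^2+e^{-2\sigma s})\big)B_\eps\leq\K'B_\eps\leq B_\eps .
\end{equation}
Let $Z^\pm_0:=\beta(t)e^{\pm\theta t}e^{\varphi^\pm_\eps/\eps}$. We expand $Z_0^\pm(X+\eps w)$ by Taylor's formula. Uniformly in $D$, we get
\begin{gather*}
\frac{\K'Z_0^\pm}{Z_0^\pm}=G(y,\nabla\varphi_\eps^\pm)+\eps\,\mathcal E^\pm+o(\eps)+O(e^{-2\sigma s}),\\
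\mathcal E^\pm:=\sum_i\D_{y_i}\D_{p_i}G+\frac12D^2_PG:D^2\varphi^\pm+\D_qG\,\Big(\frac{\dot\beta}{\beta}\pm\theta\Big),
\end{gather*}
where the derivatives of $G$ are taken at $(y,\nabla\varphi^\pm)$. The first term of $\mathcal E^\pm$ comes from $k(a,y+\eps z)-k(a,y)$. By \eqref{A1}, we may replace $Z_0^\pm(X+\eps w)/Z_0^\pm(X)$ by $e^{\nabla\varphi^\pm_\eps\cdot w}$ in that contribution, at a cost $O(\eps^2)$. The integral in $a$ then gives $F(y+\eps z,-q)-F(y,-q)$, so only the differentiability of $F$ is used.

We compute $\mathcal E^\pm$ on $\Gamma$. The vector field $\mathbf V(t,y):=\nabla_PG(y,\nabla\varphi^\pm(t,y))$ satisfies
\[
\operatorname{div}_{t,y}\mathbf V=\sum_i\D_{y_i}\D_{p_i}G+D^2_PG:D^2\varphi^\pm.
\]
By \eqref{beam} and the identity $G(y,H(y,p),p)=1$, we can write $\mathbf V=\D_qG\,(1,\mathbf v)$, where $\mathbf v=-H_p(y,\nabla_y\varphi^\pm)+O(|\xi|^2)$. Also $\nabla_yG=\Theta H_y=\Theta\dot\Pi$ on $\Gamma$. Hence, on $\Gamma$,
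\[
\operatorname{div}_{t,y}\mathbf V=-\dot\Theta+\Theta\tr(H_{py}+H_{pp}S^\pm),\qquad\sum_i\D_{y_i}\D_{p_i}G=\frac{\nabla\eta}{\eta}\cdot\nabla_yG=\Theta\frac{d}{dt}\ln\eta(\Pi).
\]
With the definitions of $\beta$ and $J$, this gives
\[
\mathcal E^\pm=\mp\theta\Theta+\frac\Theta2\tr\big(H_{pp}(S^\pm-S)\big)\qquad\text{on }\Gamma.
\]
Thus $\pm\mathcal E^\pm\leq-c\theta$ in $D$. By \eqref{supersol}, we also have $\pm(G(y,\nabla\varphi^\pm_\eps)-1)\leq0$.

To absorb the term $O(e^{-2\sigma s})$, we set $Z^\pm:=Z^\pm_0\exp(\mp e^{-\sigma s})$. This multiplies the integrand of $\K'Z_0^\pm/Z_0^\pm$ by $\exp(\mp e^{-\sigma s}(e^{\sigma a}-1))$. By \eqref{nondeg}, the ages $a\in[a_0,R_0]$ carry a fixed positive part of this integral. Hence, for $K$ large,
\begin{equation}\label{barrier}
\pm\Big(\frac{\K'Z^\pm}{Z^\pm}-1\Big)\leq-c\,(\theta\eps+e^{-\sigma s})\qquad\text{in }D\cap\{t\geq K\eps\}.
\end{equation}

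\noindent\textit{Third step: the initial layer.}
Let $B_0$ solve the scalar renewal equation
\[
B_0(s)=\eta^0\int_0^\infty k(a,y^0)B_0(s-a)\,da\quad(s\geq0),\qquad B_0(-a)=g(a,y^0)\quad(a>0).
\]
Put $q^0:=H(y^0,\Pi(0))$. Then $e^{-q^0s}B_0(s)$ solves a renewal equation whose kernel is a probability density with mean $\Theta(0)$. Its source term is continuous and exponentially decaying. By the renewal theorem \cite[Section XI.1]{Fe} and \eqref{QPhi},
\begin{equation}\label{feller}
\lim_{s\to\infty}e^{-q^0s}B_0(s)=\frac{\eta^0}{\Theta(0)}\int_0^\infty\!\!\int_0^\infty e^{-q^0s}k(s+a,y^0)g(a,y^0)\,da\,ds=\beta(0).
\end{equation}

Using \eqref{init} and a cutoff, we choose uniformly Lipschitz functions $u^-_\eps\leq u^0_\eps\leq u_\eps^+$ which coincide with $\varphi^\pm_\eps(0,\cdot)$ near $y^0$. The corresponding solutions of \eqref{renewal} satisfy $B^-_\eps\leq B_\eps\leq B_\eps^+$. Let $y'_\eps\to y^0$, and consider
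\[
(s,z)\mapsto B^\pm_\eps(\eps s,y'_\eps+\eps z)\,e^{-u^\pm_\eps(y'_\eps)/\eps}.
\]
These functions solve renewal equations whose kernels converge to $M(z)k(a,y^0)$, by \eqref{A1}. Their values for $s<0$ are bounded by $Ce^{-\lambda_0s+C|z|}$, and for each $z$ they converge in $L^1_{loc}(ds)$ to $g(-s,y^0)e^{\Pi(0)\cdot z}$. We pass to the limit term by term in the Neumann series of the Appendix, by dominated convergence. The limit is $B_0(s)e^{\Pi(0)\cdot z}$, uniformly for $s\in[0,K]$.

Moreover $\D_t\varphi^\pm(0,y^0)=q^0$. So, by \eqref{feller}, for $K$ large and then $r$ and $\eps$ small,
\begin{equation}\label{layer}
(1-\theta)Z^-\leq B_\eps\leq(1+\theta)Z^+\qquad\text{in }D\cap\{K\eps/2\leq t\leq K\eps\}.
\end{equation}

\noindent\textit{Fourth step: comparison.}
Let $\bar X$ be a maximum point of $B_\eps/Z^+$ on $D':=D\cap\{t\geq K\eps/2\}$. Suppose that $\bar t\geq K\eps$ and $|\bar y-\Gamma(\bar t)|\leq r$. Then all the points involved in $\K'B_\eps(\bar X)$ lie in $D'$. Hence $\K'B_\eps/B_\eps\leq\K'Z^+/Z^+$ at $\bar X$, which contradicts \eqref{trunc} and \eqref{barrier}.

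So $\bar X$ lies in the layer \eqref{layer} or in the lateral region \eqref{lateral}. In the latter, $B_\eps/Z^+\to0$ uniformly, because $W_\eps\to U$. Thus $B_\eps\leq(1+\theta)Z^+$ in $D'$. The same argument at a minimum point of $B_\eps/Z^-$ gives $B_\eps\geq(1-\theta)Z^-$ in $D'$.

We evaluate these inequalities at $X_\eps$, and let $\eps\to0$ and then $\theta\to0$. This proves \eqref{goal}, and Theorem \ref{thm2}.\qed

\begin{rmk}[Shocks]
Let $u^0\in C^2$, with $u^0_\eps-u^0$ constant. Suppose that $(t,y)$ has finitely many optimal characteristics $(\Gamma_i,\Pi_i)$, $1\leq i\leq N$, and that \eqref{riccati} is solvable on $[0,t]$ along each of them. Then
\[
\tilde p_\eps(t,\cdot,y)\to\sum_i\gamma_i\,Q(\cdot,y,\eta(\Pi_i(t))),
\]
where $\gamma_i$ is given by \eqref{gamma} along $\Gamma_i$. So the age profile at a shock is a mixture of eigenfunctions.

Indeed, the points $\Gamma_i(0)$ are distinct. Choose smooth compactly supported $\psi_i\geq0$, equal to $0$ near $\Gamma_i(0)$ and to $1$ near the other $\Gamma_j(0)$. The point $(t,y)$ is regular for each datum $u^0-\psi_i$, with the same value $U(t,y)$. Moreover $|1-\sum_ie^{-\psi_i/\eps}|\leq Ne^{-\psi_0/\eps}$ for some Lipschitz $\psi_0\geq0$ that is positive at every $\Gamma_i(0)$. By linearity, $n_\eps$ is the sum of the solutions issued from the $u^0_\eps-\psi_i$, up to an error bounded by $N$ times the solution issued from $u^0_\eps-\psi_0$. By Section \ref{secW}, this error is exponentially negligible at $(t,y)$.
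\end{rmk}

\subsection{The corrector of the nonlocal approximation}

In \cite{NPT,NP} the corrector is $\hat p_\eps:=n_\eps e^{-\hat U_\eps/\eps}$, where
\[
\D_t\hat U_\eps=-\Lambda(y,\eta_\eps),\qquad\eta_\eps(t,y):=\int_{\R^n}M(z)e^{[\hat U_\eps(t,y+\eps z)-\hat U_\eps(t,y)]/\eps}dz,\qquad\hat U_\eps(0,\cdot)=u^0_\eps .
\]
We suppose that $\hat U_\eps$ exists, is uniformly Lipschitz on bounded time intervals, and converges locally uniformly to $U$. This is proved in \cite[Theorem 1.1 and Section 2]{NP} under the assumptions of that paper, independently of any bound on $\hat p_\eps$.

\begin{prop}\label{prophat}
Under these conditions, Theorem \ref{thm2} (ii) holds for $\hat p_\eps$, with $\gamma$ replaced by $\gamma/\varsigma(t)$, where
\[
\varsigma(t):=\exp\Big(-\frac12\int_0^t\D_\eta\Lambda(\Gamma,\eta(\Pi))\;D^2\eta(\Pi):S\,ds\Big).
\]
\end{prop}

\begin{proof}
We keep the notations of Section \ref{secamp} and set $\psi^\pm:=\varphi^\pm_\eps+\eps\ln\varsigma(t)\pm\eps\theta t$. Suppose that $\hat U_\eps-\psi^+$ has a positive maximum on $D$. By \eqref{init} and \eqref{lateral}, it is reached at a point where $t>0$ and $|y-\Gamma(t)|<r$. At this point $\D_t\hat U_\eps\geq\D_t\psi^+$. Using the Lipschitz bound for large $z$, we also have
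\[
\eta_\eps\leq\eta(\nabla_y\varphi^+_\eps)+\frac\eps2D^2\eta(\nabla_y\varphi^+_\eps):S^++o(\eps).
\]
Since $\D_\eta\Lambda<0$, the equation for $\hat U_\eps$ and \eqref{supersol} give
\[
\frac{\dot\varsigma}{\varsigma}+\theta\leq-\frac12\D_\eta\Lambda\big(y,\eta(\nabla_y\varphi^+_\eps)\big)\,D^2\eta(\nabla_y\varphi^+_\eps):S^++o(1).
\]
This is false when $S^+$ is close to $S$ and $r,\eps$ are small. Hence $\hat U_\eps\leq\psi^+$ in $D$, and likewise $\hat U_\eps\geq\psi^-$. Therefore $(\hat U_\eps-\Ue)(X_\eps)/\eps\to\ln\varsigma(t_0)$.
\end{proof}

When a characteristic approaches a focal point, $\gamma$ and $\varsigma$ both blow up. In general they do so at different rates.

\begin{prop}\label{counter}
There are smooth coefficients and smooth well-prepared data with $n=1$, satisfying both our assumptions and those of \cite{NP}, and numbers $v_*$, $\eta$ and $\kappa\neq0$, such that
\[
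\hat p_\eps(t,\cdot,-tv_*)\to(1-t)^\kappa Q(\cdot,\eta)\quad\text{in $L^1(\R_+)$ and locally uniformly},\qquad 0<t<1.
\]
Both signs of $\kappa$ occur. So neither an upper bound nor a positive lower bound on $\hat p_\eps$, or on $\int\hat p_\eps dx$, holds in general uniformly in $\eps$, $t\in[0,1]$ and $y$.
\end{prop}

\begin{proof}
Let $M$ be the standard Gaussian, so that $\eta(p)=e^{p^2/2}$ and $\eta_*=1$. Let $f$ be a smooth probability density with compact support in $(0,\infty)$, with mean $\Theta$ and variance $\Sigma^2\neq\Theta^2$. Both $\Sigma<\Theta$ and $\Sigma>\Theta$ are possible. Fix $p_*>0$ so small that $\eta:=\eta(p_*)<\int e^af(a)\,da$, and take
\[
A=d=1,\qquad b(x)=e^{2x}f(x)/\eta .
\]
Nothing depends on $y$. We have $F(0)>1$, so $\Lambda(1)<0$. Thus \eqref{A1}--\eqref{A2} hold with $\lambda_*=0$ and $\lambda_0=-\underline r=\Lambda(1)/2$.

We have $\Lambda(\eta)=-1$. So at $p=p_*$, the variables $a$ and $z$ are independent under $\nu$, with densities $f$ and $M(\cdot-p_*)$. By \eqref{Hpp},
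\[
H''(p_*)=\frac1\Theta\Big(1+\frac{p_*^2\Sigma^2}{\Theta^2}\Big),\qquad-\D_\eta\Lambda(\eta)\,\eta''(p_*)=\frac{1+p_*^2}{\Theta}.
\]
Let $\vartheta$ be the second quantity divided by the first.

By \eqref{Hpp} again, $H'$ is an increasing diffeomorphism of $\R$ with $H'(0)=0$. Choose a smooth function $\mathsf v$ with a single zero, equal to $\mp1$ near $\pm\infty$, and such that
\[
\mathsf v(0)=v_*:=H'(p_*),\qquad \mathsf v'\leq\mathsf v'(0)=1.
\]
Define $u^0$ by $H'((u^0)')=\mathsf v$ and $\max u^0=0$. Let $u^0_\eps=u^0+c_\eps$, where $c_\eps$ is fixed by $\int e^{u_\eps^0/\eps}dy=1$, and let $p^0_\eps=Q(x,\eta_\eps(0,y))$. The fertile ages are bounded, and $u^0$ has bounded derivatives. Also $\eta_\eps(0,\cdot)$ converges uniformly to $\eta((u^0)')\geq1$, so $\Lambda(\eta_\eps(0,\cdot))$ stays in a compact subset of $(-\infty,\lambda_0)$. Hence both sets of assumptions hold for small $\eps$.

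The characteristics are $\Gamma(t)=y^0-t\mathsf v(y^0)$. For $t<1$ this map is a diffeomorphism in $y^0$, so every point is regular. For $y^0=0$ we have $\Pi\equiv p_*$, $H''(p_*)S(t)=1/(1-t)$ and $\int p^0\Phi\,dx=1$. Thus $\gamma=(1-t)^{-1/2}$ and $\varsigma=(1-t)^{-\vartheta/2}$. Proposition \ref{prophat} gives the result, with
\[
\kappa=\frac{\vartheta-1}{2}=\frac{p_*^2\,(\Theta^2-\Sigma^2)}{2(\Theta^2+p_*^2\Sigma^2)}.\qedhere
\]
\end{proof}

\section{Properties of concentration points}\label{secpoints}

Under $(\mathcal H_b)$, the concentration points are regular at all times. Hence Theorem \ref{thm2} describes essentially the whole population. Let $\mathcal T$ be the set of times $t>0$ at which $\mathcal S(t)$ is a single point $\bar y(t)$ with $D^2_yU(t,\bar y(t))<0$.

\begin{thm}\label{thm3}
Assume \eqref{A1}--\eqref{A4} and $(\mathcal H)$, with $(\mathcal H_b)$.
\begin{enumerate}[label=(\roman*)]
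\item The function $V$ is differentiable except at countably many times. For every $t>0$ and every small compact neighborhood $\mathcal V$ of $\mathcal S(t)$,
\[
\Big\|\frac{m_\eps(t)}{\rho_\eps(t)}-\frac{\mu_\eps}{\|\mu_\eps\|_{L^1}}\Big\|_{L^1(\R_+\times\R^n)}\to0,\qquad\mu_\eps:=\mathbf 1_{\mathcal V}\,\gamma\,Q(x,y,\eta(\nabla_yU))\,e^{\Ue/\eps}.
\]
\item Suppose that $u^0_\eps-u^0$ is constant, and that $\mathcal S(t)=\{y_1,\dots,y_N\}$ with $D_y^2U(t,y_i)<0$. Then
\[
\frac{m_\eps(t)}{\rho_\eps(t)}\rightharpoonup\sum_i\alpha_i\,\bar Q(x,y_i)\,\delta_{y=y_i},\qquad\frac1{\rho_\eps(t)}\to\sum_i\frac{\alpha_i}{-\Lambda(y_i,1)},
\]
where $\sum_i\alpha_i=1$ and $\alpha_i$ is proportional to $\gamma(t,y_i)\,\|Q(\cdot,y_i,1)\|_{L^1}\det(-D^2_yU(t,y_i))^{-1/2}$.
\item The set $\mathcal T$ is open. For $t\in\mathcal T$ we have $m_\eps(t)\rightharpoonup-\Lambda(\bar y(t),1)\,\bar Q(x,\bar y(t))\,\delta_{y=\bar y(t)}$, and
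\begin{equation}\label{canon}
\dot{\bar y}=\big(D^2_yU(t,\bar y)\big)^{-1}\nabla_y\Lambda(\bar y,1)+\D_\eta\Lambda(\bar y,1)\int_{\R^n}zM(z)\,dz .
\end{equation}
\item Replace $u^0_\eps$ by $u^0_\eps+\zeta\cdot y-\max_y(u^0+\zeta\cdot y)$, with $|\zeta|<c_0$. For almost every $\zeta$, the set $\mathcal T$ has full measure in $(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Locally in $t>0$, the function $V$ is a maximum of uniformly semiconvex functions. So it is semiconvex, and differentiable outside a countable set. Next, $m_\eps/\rho_\eps=n_\eps/N_\eps$, and the mass of this density outside $\mathcal V$ tends to $0$. On $\mathcal V$, the convergence in Theorem \ref{thm2} (ii) is uniform, and $\gamma\|Q\|_{L^1}$ is bounded from below. The claim follows.

(ii) The weights follow from (i) and Laplace's method. Since $\nabla U(t,y_i)=(-\Lambda(y_i,1),0)$, Proposition \ref{ratio} gives $N_\eps(t-\eps s)/N_\eps(t)\to\sum_i\alpha_ie^{\Lambda(y_i,1)s}$. We conclude by \eqref{rhoN} and \eqref{Ndom}.

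(iii) The function $U$ is $C^2$ near $(t,\bar y(t))$, and $\mathcal S(t')$ is close to $\bar y(t)$ when $t'$ is close to $t$. By the implicit function theorem, $\mathcal T$ is open and $\bar y$ and $V$ are $C^1$ on it. The limit of $m_\eps$ is then given by Theorem \ref{thm1}. To obtain \eqref{canon}, we differentiate $\nabla_yU(t,\bar y(t))=0$ and use $\D_t\nabla_yU=H_y+D_y^2U\,H_p$.

(iv) We may ignore the additive constant, and we can choose $L$ independent of $\zeta$. Fix $t>0$ and set
\[
h(y^0):=u^0(y^0)+\sup\Big\{-\int_0^t\Lag(\chi,\dot\chi)\,ds:\ \chi(0)=y^0\Big\}.
\]
The supremum is bounded in $y^0$. For the datum $u^0+\zeta\cdot y$, the maximum of the solution $U_\zeta(t,\cdot)$ is $V_\zeta=\sup_{y^0}[h(y^0)+\zeta\cdot y^0]$. This is a finite convex function of $\zeta$ in the ball $|\zeta|<c_0$. By Alexandrov's theorem, for almost every $\zeta$ there is $y^*$ such that $V_{\zeta+\omega}\leq V_\zeta+y^*\cdot\omega+C|\omega|^2$ for small $\omega$. We have $h(y^0)+\zeta\cdot y^0\leq V_{\zeta+\omega}-\omega\cdot y^0$, and optimizing in $\omega$ gives
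\[
h(y^0)+\zeta\cdot y^0\leq V_\zeta-c\min\big(|y^0-y^*|,|y^0-y^*|^2\big).
\]
If an optimal characteristic for $(t,y)$ starts at $y^0$, then $U_\zeta(t,y)\leq h(y^0)+\zeta\cdot y^0$. So every optimal characteristic that ends in $\mathcal S(t)$ starts at $y^*$, with momentum $\nabla u^0(y^*)+\zeta$. Hence $\mathcal S(t)$ is a single point $\bar y$.

This point is regular, so $y\mapsto y^0$ is a local diffeomorphism near it. Therefore $U_\zeta(t,y)\leq V_\zeta-c|y-\bar y|^2$ near $\bar y$, and $t\in\mathcal T$. The set of pairs $(t,\zeta)$ at which such a quadratic bound on $V_{\zeta+\omega}$ holds is a Borel set, and Fubini's theorem concludes the proof.
\end{proof}

\section{Conclusion}

With mutations, concentration and convergence of the age profile hold for all times and require no bound on a corrector. The corrector converges at almost every point, and for $C^2$ data it converges near every concentration point. It can nevertheless degenerate at focal points, which is why a local method is needed.

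Two questions are not settled here. We do not determine the amplitude at the focal points themselves. For initial phases that are Lipschitz but not semiconvex, Theorem \ref{thm1} gives the exponential rate and the age profile, but we do not identify the amplitude.

\section{Appendix: proof of Proposition \ref{harnack}}

\noindent\textit{First step: existence and comparison.}
Let $\tilde u$ be the mollification of $u^0_\eps$ at scale $N\eps$, and let $E(y):=e^{\tilde u(y)/\eps}$. For fixed $N$ we have $E\asymp e^{u^0_\eps/\eps}$. Moreover $|\nabla\tilde u|\leq k_0$ and $|D^2\tilde u|\leq C/(N\eps)$. Hence
\[
\int M(z)\frac{E(y+\eps z)}{E(y)}dz\geq\eta(\nabla\tilde u(y))-\frac CN\geq\eta_*-\frac CN.
\]
By \eqref{A2} and \eqref{nondeg}, $\eta_*F(y,\lambda_1)\geq1+c$. So we can fix $N$ and $R_1$ such that
\begin{equation}\label{sub}
\int_{\R^n}\int_0^{R_1}M(z)k(a,y+\eps z)e^{\lambda_1a}E(y+\eps z)\,da\,dz\geq E(y).
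\end{equation}
We also fix $\mu\geq|\lambda_1|$ so large that $\K(e^{\mu t/\eps}E)\leq\frac12e^{\mu t/\eps}E$.

Suppose that a function $B$ is given for $t<0$, with $0\leq B\leq CEe^{-\lambda_1t/\eps}$. By \eqref{A1}, the source $f:=\mathbf 1_{t\geq0}\,\K(B\mathbf 1_{t<0})$ satisfies
\begin{equation}\label{source}
f\leq CEe^{-\lambda_*t/\eps}.
\end{equation}
The solution of \eqref{renewal} for $t\geq0$ is the Neumann series $\sum_j\K^jf$, which is bounded by $CEe^{\mu t/\eps}$. It is continuous, by \eqref{A1} and the continuity of translations in $L^1$.

The same contraction gives uniqueness and a comparison principle. Namely, suppose that $Z_1\leq\K Z_1$ and $Z_2\geq\K Z_2$ for $t\geq t_1$, and that $Z_1\leq Z_2$ for $t<t_1$. Then $Z_1\leq Z_2$, provided $(Z_1-Z_2)_+/E$ is bounded on bounded time intervals. This also holds for the operator $\K^h$ with kernel $k(a,y+h)$.

\medskip\noindent\textit{Second step: two reference solutions.}
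Let $\tilde B$ and $B_*$ be the solutions which, for $t<0$, are equal to $Ee^{-\lambda_1t/\eps}$ and $Ee^{-\lambda_1t/\eps}\mathbf 1_{t\geq-\eps R_1}$ respectively. By \eqref{sub}, these two expressions are subsolutions for $t\geq0$. So both solutions are at least $Ee^{-\lambda_1t/\eps}$ for $t\geq0$.

It follows that, for $s\geq0$ and $t<0$,
\begin{equation}\label{time}
B_*(t)\leq e^{\lambda_1s}B_*(t+\eps s),\qquad e^{-\lambda_1s}\tilde B(t)\leq\tilde B(t+\eps s)\leq Ce^{\mu s}\tilde B(t).
\end{equation}
Since $\K$ commutes with time translations, the comparison principle extends \eqref{time} to all $t$.

By \eqref{A4}, we have $cB_*\leq B_\eps\leq C\tilde B$. We claim that $\tilde B\leq CB_*$ for $t\geq0$. Let $Z:=\sum_j\K^j(E\mathbf 1_{0\leq t<\eps})$. Then $Z\leq CB_*$ for $t<\eps$, and $Z=\K Z$ for $t\geq\eps$. Hence $Z\leq CB_*$ everywhere. By \eqref{source} and \eqref{time}, for $t\geq0$,
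\[
\tilde B(t)\leq C\sum_{i\geq0}e^{-\lambda_*i}Z(t-i\eps)\leq C\sum_{i\geq0}e^{(\lambda_1-\lambda_*)i}B_*(t)\leq CB_*(t).
\]
Using \eqref{A4} once more for negative times, we conclude that
\begin{equation}\label{equiv}
B_\eps\leq C\tilde B\quad\text{everywhere},\qquad B_\eps\asymp\tilde B\quad\text{for }t\geq-\eps R.
\end{equation}

\noindent\textit{Third step: shifts in the trait.}
Let $\phi(t):=k_0+L_1(t+\eps)$ for $t\geq0$, and $\phi(t):=k_0$ for $t<0$. For $t\geq0$ we have $\phi(t)-\phi(t-\eps a)\geq L_1\eps\min(a,1)$.

Let $L_1|h|\leq1$. By \eqref{A1}, \eqref{nondeg} and \eqref{time}, for all $y'$,
\[
\int_0^\infty\Big[k(a,y'+h)e^{-L_1|h|\min(a,1)}-k(a,y')\Big]\tilde B(t-\eps a,y')\,da\leq(C-cL_1)\,|h|\,\tilde B(t,y').
\]
We fix $L_1$ so that the right-hand side is nonpositive. Then $e^{|h|\phi(t)/\eps}\tilde B$ is a supersolution for $\K^h$. The function $\tilde B(t,y+h)$ is a solution for $\K^h$, and it lies below this supersolution for $t<0$. Hence
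\[
\tilde B(t,y+h)\leq e^{|h|\phi(t)/\eps}\tilde B(t,y),
\]
first for small $h$, and then for all $h$ by iteration. Together with \eqref{time} and \eqref{equiv}, this gives all the estimates of Proposition \ref{harnack}.\qed

\end{document}
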